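\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title[Two conjectures on the Jacobian ideal]{An elementary treatment of two conjectures on the Jacobian ideal of a hyperplane arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nasrollah Nejad and Simis showed that the Jacobian ideal of a central arrangement of $m$ hyperplanes of rank $n$ is a minimal reduction of the ideal of $(m-1)$-fold products, with reduction number at most $n-1$. This note obtains the reduction and the bound together, from Euler's formula and the exchange of one element of a basis. No structure theory of the Orlik--Terao algebra is used. Their second theorem, that the Jacobian ideal can fail to be of linear type in every rank $n\geq4$, is proved by hand from the exactness of the Koszul complex.
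\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $R=k[x_1,\ldots,x_n]$. A central arrangement of rank $n$ is regarded here as a set $\A$ of $m$ pairwise non-proportional linear forms spanning $R_1$. Its defining polynomial $f=\prod_{\ell\in\A}\ell$ gives rise to two ideals,
\[
J_f=(f_{x_1},\ldots,f_{x_n})\ \subseteq\ I=(f/\ell\mid \ell\in\A),
\]
the Jacobian ideal and the ideal of $(m-1)$-fold products. An ideal $K\subseteq I$ is a \emph{reduction} of $I$ if $I^{r+1}=KI^r$ for some $r$, and the least such $r$ is written $\operatorname{red}_K(I)$. A reduction is \emph{minimal} if it properly contains no other. An ideal is of \emph{linear type} if its symmetric algebra maps isomorphically onto its Rees algebra.

The blowup algebras of $I$ were described by Garrousian, Simis and Toh\u{a}neanu \cite{GST}. Two conjectures about $J_f$ were then raised by Burity, Simis and Toh\u{a}neanu \cite{BST}. In characteristic zero, and in the form considered in \cite{NS}, they read as follows.

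\begin{Conjecture}\label{conj:red}
The ideal $J_f$ is a minimal reduction of $I$, and $\operatorname{red}_{J_f}(I)\leq n-1$.
\end{Conjecture}

\begin{Conjecture}\label{conj:lin}
The ideal $J_f$ is of linear type.
\end{Conjecture}

Nasrollah Nejad and Simis \cite{NS} proved the first and refuted the second in each rank $n\geq4$. The aim of this note is to give simpler proofs of both theorems.

The proof of Conjecture~\ref{conj:red} in \cite{NS} applies the Nullstellensatz to the Orlik--Terao algebra $k[1/\ell\mid\ell\in\A]$. It then takes the bound $n-1$ from \cite{GST}, using the Cohen--Macaulayness of that algebra, and descends from $\overline k$ to $k$. Over $\mathbb C$, the equality $I^n=J_fI^{n-1}$ can also be read off from an earlier result of Proudfoot and Speyer \cite[Proposition~7]{PS}. Both routes rest on the Gr\"obner degeneration of the algebra to the Stanley--Reisner ring of the broken circuit complex, and on the shellability of that complex. Section~\ref{sec:red} replaces all of this by an induction on the subsets of a linearly independent set. It works over any field of characteristic zero or greater than $m$.

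That induction has several antecedents. The spanning property it establishes is known: McBreen and Proudfoot \cite[Appendix~A.1]{MP} reach it by way of Stanley--Reisner rings, in which they lower exponents by means of linear relations. The fractions used to span are those of Brion--Vergne \cite{BV} and Terao \cite{Te}. A descent among the generators of $I^n$ is used in \cite{BST} when any $n-1$ of the forms are independent. Finally, the hyperplane count by which we divide is the one that appears in \cite{PS} and \cite{NS}. The contribution here is an induction that works directly with the fractions, for every arrangement.

For Conjecture~\ref{conj:lin}, the argument of \cite{NS} combines a free resolution computed by machine, the rank three case of the conjecture, and the Buchsbaum--Eisenbud theorem on Pfaffians. Section~\ref{sec:lin} keeps their example, which in other coordinates is Walther's ``bracelet'' \cite[Example~5.7]{Wa}, but needs none of these three ingredients.

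\section{The conjecture on minimal reductions}\label{sec:red}

In this section $k$ has characteristic zero or greater than $m$. We compute in the fraction field of $R$. Angle brackets denote $k$-linear span, and the product of two $k$-subspaces is the span of the products of their elements.

For $B\subseteq\A$ put $e_B=\prod_{\ell\in B}\ell^{-1}$, and set
\[
E_p=\langle\, e_B\mid B\subseteq\A \text{ linearly independent},\ |B|=p\,\rangle,
\qquad
W=\langle\, f_{x_1}/f,\ldots,f_{x_n}/f\,\rangle .
\]
Thus $fE_1$ generates $I$ and $fW$ generates $J_f$. The space $W$ is contained in $E_1$ and does not depend on the choice of linear coordinates.

Given a subset $S$ of the coordinates, let $\ell_S$ be the sum of those terms of a linear form $\ell$ whose variable lies in $S$. Logarithmic differentiation of $f$ gives a partial Euler formula:
\begin{equation}\label{euler}
\sum_{x\in S}x\,\frac{f_x}{f}=\sum_{\ell\in\A}\frac{\ell_S}{\ell}.
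\end{equation}

\begin{Proposition}\label{prop:key}
For every $p\geq0$ one has $E_1E_p\subseteq E_{p+1}+WE_p$.
\end{Proposition}

\begin{proof}
Write $M=E_{p+1}+WE_p$. Fix an independent set $B\subseteq\A$ of size $p$, and choose coordinates that include the elements of $B$. We must show that $e_B/\ell\in M$ for every $\ell\in\A$. For $S\subseteq B$ put
\[
V_S=\langle\, e_C\,e_{B\setminus S}\mid C\subseteq\A\text{ is a basis of }\langle S\rangle\,\rangle .
\]
Then $V_\emptyset=\langle e_B\rangle$, and $V_S\subseteq V_{S'}\subseteq E_p$ whenever $S\subseteq S'\subseteq B$.

\medskip
\noindent{\bf Claim 1.} \emph{Let $\ell\in\A\cap\langle B\rangle$, and let $S'$ consist of $S$ and the variables occurring in $\ell$. Then $(x/\ell)V_S\subseteq V_{S'}$ for each $x\in S'\setminus S$, and $(\ell_S/\ell)V_S\subseteq V_{S'}$.}

\smallskip
If $C$ is a basis of $\langle S\rangle$, then $C\cup(S'\setminus S)$ is a basis of $\langle S'\rangle$ in which $\ell$ has nonzero $x$-coordinate. Exchanging $x$ for $\ell$ gives another basis of $\langle S'\rangle$, and multiplication by $x/\ell$ performs this exchange in the denominator. This proves the first inclusion. The second follows because $\ell_S/\ell$ is a linear combination of $1$ and these fractions $x/\ell$.

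\medskip
\noindent{\bf Claim 2.} \emph{Let $\emptyset\neq S\subseteq B$. If a rational function $g$ satisfies $xg\in V_S$ for all $x\in S$, then $g\in M$.}

\smallskip
We use descending induction on $|S|$. Multiplying \eqref{euler} by $g$ gives
\[
\sum_{\ell\in\A}\frac{\ell_S\,g}{\ell}=\sum_{x\in S}\frac{f_x}{f}\,(xg)\ \in\ WE_p .
\]
Each numerator $\ell_Sg$ lies in $V_S$. The term $g'=\ell_Sg/\ell$ is of one of three kinds.
\begin{enumerate}
\item[(a)] If $\ell\in\langle S\rangle$, then $g'=g$.
\item[(b)] If $\ell\notin\langle B\rangle$, then $g'\in \ell^{-1}V_S\subseteq E_{p+1}$.
\item[(c)] Otherwise the set $S'$ of Claim~1 is strictly larger than $S$. (So this case does not arise for $S=B$.) Claim~1 gives
\[
xg'=\frac{\ell_S}{\ell}\,(xg)\in V_{S'}\quad(x\in S),\qquad
xg'=\frac{x}{\ell}\,(\ell_Sg)\in V_{S'}\quad(x\in S'\setminus S).
\]
Hence $g'\in M$ by induction.
\end{enumerate}
It follows that $|\A\cap\langle S\rangle|\cdot g\in M$. The integer in front lies between $1$ and $m$, so $g\in M$.

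\medskip
Now let $\ell\in\A$. If $\ell\notin\langle B\rangle$, then $e_B/\ell\in E_{p+1}$. If $\ell\in\langle B\rangle$, then Claim~1 with $S=\emptyset$ says that $e_B/\ell$ satisfies the hypothesis of Claim~2 for the set of variables occurring in $\ell$. In both cases $e_B/\ell\in M$.
\end{proof}

\begin{Theorem}[$\operatorname{char}k=0$ or $\operatorname{char}k>m$]\label{thm:red}
One has $I^n=J_fI^{n-1}$, and no ideal properly contained in $J_f$ is a reduction of $I$. In other words, Conjecture~\ref{conj:red} holds.
\end{Theorem}

\begin{proof}
Since $E_d\subseteq E_1^d$, Proposition~\ref{prop:key} and induction on $d$ give
\[
E_1^d\subseteq E_d+WE_1^{d-1}\qquad(d\geq1).
\]
If $B\subseteq\A$ is a basis of $R_1$, take it as the set of coordinates. Formula \eqref{euler} with $S=B$, multiplied by $e_B$, reads
\[
m\,e_B=\sum_{x\in B}\frac{f_x}{f}\,e_{B\setminus\{x\}} .
\]
So $E_n\subseteq WE_1^{n-1}$, and therefore $E_1^n=WE_1^{n-1}$. Multiplying by $f^n$ yields $I^n=J_fI^{n-1}$.

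Minimality is the usual count of generators of Northcott and Rees \cite{NR}. We make it at every prime, so as to cover inhomogeneous ideals too. Let $K\subseteq J_f$ be a reduction of $I$, let $\fp$ be a prime of $R$, and let $h$ be the product of the forms of $\A$ lying in $\fp$. If $h=1$, then $I_\fp=R_\fp$, which forces $K_\fp=R_\fp$. Otherwise choose coordinates so that the factors of $h$ span $\langle x_1,\ldots,x_r\rangle$. Since $f/h$ is a unit at $\fp$, and $h\in J_h=(h_{x_1},\ldots,h_{x_r})$ by Euler's formula,
\[
K_\fp\subseteq (J_f)_\fp\subseteq (J_h)_\fp\subseteq I_\fp=(h/\ell\mid \ell\in\A\cap\fp)_\fp .
\]
The last ideal is extended from an ideal of $k[x_1,\ldots,x_r]$ generated in a single degree. Hence its special fiber is
\[
\bigoplus_{d\geq0} I_\fp^d/\fp I_\fp^d\ \simeq\ k[1/\ell\mid\ell\in\A\cap\fp]\otimes_kk(\fp),
\]
a ring of dimension $r$. As $K$ is a reduction, the image of $K_\fp$ in $I_\fp/\fp I_\fp$ generates an ideal of this ring with Artinian quotient. That image therefore has dimension at least $r$ over $k(\fp)$. So $K_\fp$ maps onto $(J_h)_\fp/\fp(J_h)_\fp$, whose dimension is at most $r$, and Nakayama's lemma gives $K_\fp=(J_h)_\fp$. Thus $K_\fp=(J_f)_\fp$ for every $\fp$, that is, $K=J_f$.
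\end{proof}

\section{The conjecture on linear type}\label{sec:lin}

Let $J\subseteq R=k[x,y,z,w]$ be a nonzero ideal with four given generators. Its symmetric algebra is $R[T_1,\ldots,T_4]/\mathcal L$, where $\mathcal L$ is generated by the forms $\sum s_iT_i$ as $(s_1,\ldots,s_4)$ runs through the syzygies of the generators. Its Rees algebra is a domain of dimension $5$. So if $J$ is of linear type, then $\mathcal L$ is a prime ideal of height $3$. The next result gives a way to rule this out.

\begin{Proposition}\label{prop:notprime}
In a standard graded polynomial ring over an infinite field, let $q_1,\ldots,q_4$ be forms of the same degree $d\geq2$. Suppose that $\sum u_iq_i=0$ for linearly independent linear forms $u_1,\ldots,u_4$. Then $\mathcal L=(q_1,\ldots,q_4)$ is not a prime ideal of height $3$.
\end{Proposition}

\begin{proof}
Suppose it is. After a general invertible linear change of the $q_i$, and the dual change of the $u_i$, the vector $q=(q_1,q_2,q_3)$ is a regular sequence. Put $u=(u_1,u_2,u_3)$, so that $u\cdot q=-u_4q_4$. Congruences below are modulo $u_4$.

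Since $u\cdot q\equiv0$ and $u$ is a regular sequence modulo $u_4$, we have $q\equiv u\times b$ for a vector $b$ of forms of degree $d-1$. Hence $b\cdot q=u_4P$ for some form $P$. As $\mathcal L$ is prime and contains no nonzero linear form, $P\in\mathcal L$. Write $P=a\cdot q+a_4q_4$, where $a_4$ and the entries of $a$ are forms of degree $d-2$. Then
\[
(b-u_4a+a_4u)\cdot q=0 .
\]
The entries of a syzygy of a regular sequence lie in the ideal that the sequence generates, so this syzygy of degree $d-1$ vanishes. Therefore $b\equiv-a_4u$ and $q\equiv u\times b\equiv0$. Thus $u_4$ divides $q_1,q_2,q_3$, which is impossible for a regular sequence.
\end{proof}

\begin{Remark}
The form $P$ plays the part of the Pfaffian in \cite{NS}, a construction traced there to Simis, Ulrich and Vasconcelos \cite{SUV}. In the example below, \cite{NS} shows moreover that $\mathcal L$ and the Pfaffian define the Rees algebra. That finer statement is neither needed nor reproved here.
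\end{Remark}

\begin{Example}\label{ex}
Let $f$ be the product of the nine entries of
\[
(x_{ij})=\begin{pmatrix}
x&y&-x-y\\ z&w&-z-w\\ -x-z&-y-w&x+y+z+w
\end{pmatrix},
\]
the generic $3\times3$ matrix with zero row and column sums. Substituting $(x,\,-w-y,\,w-x+z,\,y)$ for $(x,y,z,w)$ turns $f$, up to sign, into the example of \cite{NS}.
\end{Example}

The following description of the syzygies was found by computer in \cite{NS}. The four cubic generators are also recorded in \cite[Example~5.7]{Wa}.

\begin{Proposition}[$\operatorname{char}k\neq2,3$]\label{prop:syz}
For $f$ as in Example~\ref{ex}, the syzygies of $f_x,f_y,f_z,f_w$ are generated by four vectors of cubics $\theta_1,\ldots,\theta_4$ satisfying $x\theta_1+y\theta_2+z\theta_3+w\theta_4=0$.
\end{Proposition}

\begin{proof}
A syzygy is a derivation $\theta$ of $R$ with $\theta(f)=0$. This equation forces $\theta(x_{ij})=g_{ij}x_{ij}$ for some $g_{ij}\in R$. So syzygies correspond to matrices $(g_{ij})$ over $R$ such that $\sum g_{ij}=0$ and $(g_{ij}x_{ij})$ has zero row and column sums.

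Read indices modulo $3$. The condition on row $i$ is
\[
(g_{i1}-g_{i3})x_{i1}+(g_{i2}-g_{i3})x_{i2}=0,
\]
with $x_{i1}$ and $x_{i2}$ coprime, and likewise for the columns. Hence the six conditions say that there are $r_i,c_j\in R$, necessarily unique, with
\begin{equation}\label{diff}
g_{i,j+1}-g_{i,j+2}=r_ix_{ij},\qquad g_{i+1,j}-g_{i+2,j}=c_jx_{ij}\qquad\text{for all }i,j.
\end{equation}

Conversely, given $r_i$ and $c_j$, the differences prescribed in \eqref{diff} add up to zero along each row and each column. Choose $g_{33}$ and use them to fill in the last row and the last column. Each of the other four entries can then be computed along its row or along its column. The two values agree exactly when
\[
r_{i+1}x_{i+1,j}-r_{i+2}x_{i+2,j}=c_{j+1}x_{i,j+1}-c_{j+2}x_{i,j+2}\qquad(i,j\in\{1,2\}).
\]
Since $9\neq0$ in $k$, exactly one choice of $g_{33}$ gives $\sum g_{ij}=0$. Taken in the order $(i,j)=(2,2),(2,1),(1,2),(1,1)$, these four equations are, up to sign, the rows of
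\[
\begin{pmatrix}
0&r_1+r_3&-c_1-c_3&r_3-c_3\\
-r_1-r_3&0&-r_3-c_3&-c_2-c_3\\
c_1+c_3&r_3+c_3&0&r_2+r_3\\
c_3-r_3&c_2+c_3&-r_2-r_3&0
\end{pmatrix}
\begin{pmatrix}x\\y\\z\\w\end{pmatrix}=0 .
\]

Since $2\neq0$ in $k$, every alternating $4\times4$ matrix over $R$ has the displayed form for a unique choice of the $r_i$ and $c_j$. The syzygy module is therefore isomorphic to the module of $2$-cycles of the Koszul complex on $x,y,z,w$. By exactness, the latter is generated by the boundaries of the four basis elements of $\bigwedge^3R^4$, which are matrices of linear forms. The boundary of the generator of $\bigwedge^4R^4$ gives the stated relation, after adjusting signs. Finally, linear $r_i,c_j$ give quadratic $g_{ij}$, hence a cubic $\theta$.
\end{proof}

\begin{Theorem}[$\operatorname{char}k\neq2,3$]\label{thm:lin}
In every rank $n\geq4$ there is a central arrangement over $k$ whose Jacobian ideal is not of linear type.
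\end{Theorem}

\begin{proof}
The kernel of the map from the symmetric algebra to the Rees algebra commutes with flat base change. In particular we may assume that $k$ is infinite.

Take $f$ as in Example~\ref{ex}. By Proposition~\ref{prop:syz}, the ideal $\mathcal L$ attached to $J_f$ is generated by the four quartics $q_i=\theta_i\cdot(T_1,\ldots,T_4)$, and $xq_1+yq_2+zq_3+wq_4=0$. By Proposition~\ref{prop:notprime}, $\mathcal L$ is not a prime of height $3$, so $J_f$ is not of linear type.

For $n=4+s$, follow \cite{NS} and take $F=fv_1\cdots v_s$ with new variables $v_1,\ldots,v_s$. Since $f\in J_f$, the ideals $J_F$ and $J_f$ have the same extension to $R[v_1^{\pm1},\ldots,v_s^{\pm1}]$. This ring is faithfully flat over $R$, so the extension is not of linear type. The extension is also a localization of $J_F$, so $J_F$ is not of linear type.
\end{proof}

\end{document}
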